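\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Rejecting Jobs to Minimize Maximum Flow-Time:\\ A Short Proof with the Optimal Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choudhury, Das, Garg and Kumar showed that an online scheduler that may reject an $\eps$-fraction of the jobs, by weight, can be $O(1/\eps^4)$-competitive for maximum weighted flow-time under restricted assignment. Their ratio is $O(1/\eps^6)$ when rejection and flow-time use different weights. We give a short, self-contained proof of both statements, using one greedy rule, one averaging argument and Markov's inequality. The proof gives the ratio $24/\eps^2$ and works on unrelated machines. This ratio is optimal up to a constant for deterministic immediate-dispatch algorithms. A similar short argument improves their $O(\log^2(1/\eps))$ bound for load balancing to the optimal $O(\log(1/\eps))$.
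\end{abstract}

\section{Introduction}

\paragraph{The model.}
Jobs $1,\dots,n$ arrive one by one at times $r_1\le\dots\le r_n$. On arrival, job $j$ reveals a \emph{weight} $w_j>0$, a \emph{value} (or rejection weight) $v_j>0$, and its size $p_{ij}\in(0,\infty]$ on each machine $i$, finite for at least one $i$. This is the setting of \emph{unrelated machines}. \emph{Restricted assignment} is the special case $p_{ij}\in\{p_j,\infty\}$.

Schedules are preemptive and non-migratory. A job completed at time $C_j$ has flow-time $F_j=C_j-r_j$. Let $\OPT$ be the least value of $\max_j w_jF_j$ over offline schedules that complete \emph{all} jobs.

An \emph{immediate-dispatch} algorithm either rejects each job on arrival or assigns it to a machine at once. It may still reject the job later. For $\eps\in(0,1)$, the algorithm has \emph{budget} $\eps$ if, at every moment, the total value rejected is at most $\eps$ times the total value that has arrived. It is $c$-competitive if it completes every job $j$ that it does not reject with $w_jF_j\le c\cdot\OPT$.

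\paragraph{Previous results.}
The model is due to Choudhury, Das, Garg and Kumar~\cite{CDGK}. Their main theorem gives immediate-dispatch algorithms for restricted assignment with ratio $O(1/\eps^4)$ when $v_j=w_j$, and $O(1/\eps^6)$ in general. They prove a lower bound of $\Omega(1/\eps)$. For load balancing they prove the bounds $O(\log^2(1/\eps))$ and $\Omega(\log(1/\eps))$. They match both lower bounds in the special case of unit sizes and weights. Later work in this model treats weighted $\ell_p$-norms of flow-time~\cite{CDK} and non-preemptive total weighted flow-time~\cite{GKL,LMTST}. I know of no later improvement or simpler proof of the bounds in~\cite{CDGK}.

The flow-time proof in~\cite{CDGK} sorts jobs into weight and density classes. A first algorithm keeps the queue of each class short, and is analyzed by building LP dual solutions from nested families of intervals. A second algorithm simulates the first and prevents starvation. It has to be modified and analyzed again when $v_j\ne w_j$.

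\paragraph{What is new.}
We prove a stronger theorem with one algorithm and one lemma. There are no job classes, interval families or linear programs, and no outside result is used.

\begin{theorem}\label{thm:main}
For unrelated machines and arbitrary weights and values, there is a deterministic immediate-dispatch algorithm with budget $\eps$ that is $24/\eps^2$-competitive for maximum weighted flow-time. It does not need to know $\OPT$.
\end{theorem}

Section~\ref{sec:main} contains the whole proof. The remaining sections are independent supplements. Section~\ref{sec:load} gives the optimal ratio for load balancing, and Section~\ref{sec:lower} shows that the order $1/\eps^2$ cannot be improved.

\paragraph{The idea.}
We replace the maximum by a sum. Put
\[
u_j=v_jw_j
\]
and let $V$ be the total value. The optimal schedule has $\sum_j u_jF_j\le \OPT\cdot V$. Suppose we keep our own sum at $O(\OPT\cdot V/\eps)$. Then Markov's inequality, with jobs weighted by value, gives $w_jF_j=O(\OPT/\eps^2)$ for all but an $\eps$-fraction of the value. To keep the sum that small, we refuse any job $j$ that would raise it by more than about $\OPT\cdot v_j/\eps$. It only remains to show that little value is refused.

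\paragraph{Credit.}
Dispatching by the increase in total weighted flow-time comes from work on speed augmentation~\cite{CGKM,AGK}. Inequality~\eqref{eq:greedy} below is essentially the dual constraint of Anand, Garg and Kumar~\cite{AGK}. Gupta, Kumar and Li~\cite{GKL} observed, on one machine, that the marginal costs of jobs rejected on arrival give a lower bound on the optimal total weighted flow-time. Keeping rejected jobs in the accounting is a device of~\cite{GKL,LMTST}. The theorems of~\cite{GKL,LMTST} cannot simply be applied to the weights $u_j$, because they would bound the rejected $u$-weight and not the rejected value. The new steps here are the passage to the weights $v_jw_j$, the threshold rule combined with Markov's inequality, and a change of time that handles an unknown $\OPT$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection*{Timetables}

Each machine follows a \emph{timetable}: a schedule, past and future, of all jobs admitted to it. To \emph{insert} the arriving job $j$ on machine $i$ at time $t\ge r_j$, postpone everything planned on $i$ after $t$ by $p_{ij}$ and put $j$ in the gap.

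Write $C_k$ for the currently planned completion time of job $k$, and let
\[
U_i(t)=\sum_{k\text{ on }i:\ r_k\le t<C_k}u_k,\qquad U(t)=\sum_iU_i(t).
\]
Then $\int U=\sum_k u_k(C_k-r_k)$. Inserting $j$ on $i$ at $t$ raises this sum by
\begin{equation}\label{eq:cost}
u_j(t+p_{ij}-r_j)+p_{ij}U_i(t).
\end{equation}
Let $\Delta_j$ be the minimum of~\eqref{eq:cost} over all $t\ge r_j$ and all $i$ with $p_{ij}<\infty$. It is attained at $t=r_j$ or at a planned completion time. To \emph{admit} $j$ is to insert it at such a cheapest position. To \emph{refuse} $j$ is to reject it on arrival. Only admissions will change the timetables, and they have the following effect.

\begin{quote}
(A) \ Admitting $j$ adds to one $U_i$ a nonnegative function that vanishes before $r_j$ and has integral $\Delta_j$.
\end{quote}

Just after job $j$ has been admitted or refused, define
\[
V_j=\text{total value arrived},\qquad R_j=\text{total value refused},\qquad P_j=\int_{r_j}^\infty U(t)\,dt .
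\]
Set $V_0=R_0=P_0=0$.

\subsection*{The algorithm}

Let $M=6/\eps$ and $K=12/\eps^2$. The algorithm keeps a guess $T$ for $\OPT$. Initially $T=w_1\min_ip_{i1}$, which is at most $\OPT$.

\begin{enumerate}
\item \textbf{Admission.} When $j$ arrives, admit it if $\Delta_j\le MTv_j$, and refuse it otherwise.
\item \textbf{Doubling.} Make this decision final only if it results in
\begin{equation}\label{eq:test}
MR_j+\frac{P_j}{2T}\le 3V_j .
\end{equation}
Otherwise double $T$ and decide on $j$ again.
\item \textbf{Timeout.} \emph{Drop} (that is, reject) an admitted, unfinished job $j$ as soon as the current time $t$ satisfies $w_j(t-r_j)\ge KT$. The job stays in the timetable and in $U$, and the machine idles during its slots.
\end{enumerate}

\subsection*{Analysis}

\begin{lemma}\label{lem:key}
Let $T\ge\OPT$ and $1\le a\le b\le n$. Whichever of the jobs $1,\dots,b$ are admitted,
\[
\sum_{\substack{a\le j\le b\\ j\text{ refused}}}\Delta_j+\frac{P_b}{2}\ \le\ P_{a-1}+3T(V_b-V_{a-1}).
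\]
\end{lemma}

\begin{proof}
Let $U_i$ and $U$ denote the functions just after job $b$. Fix $j$ with $a\le j\le b$. An optimal schedule runs $j$ on some machine $i$ during a set of times $E_j\subseteq[r_j,\,r_j+T/w_j]$ of measure $p_{ij}\le T/w_j$. Since $\Delta_j$ is a minimum and $U_i$ only grows as jobs are admitted,
\begin{equation}\label{eq:greedy}
\Delta_j\le u_j(t+p_{ij}-r_j)+p_{ij}U_i(t)\qquad\text{for all }t\ge r_j.
\end{equation}

Stretch the time after $r_b$ by a factor of two: let $\varphi(t)=t+\max(0,t-r_b)$. Since $r_j\le r_b$, every $t\in E_j$ satisfies $r_j\le\varphi(t)\le r_j+2T/w_j$. Apply~\eqref{eq:greedy} at $\varphi(t)$ and average over $t\in E_j$. As $u_j=v_jw_j$, this gives
\[
\Delta_j\le 3Tv_j+\int_{E_j}U_i(\varphi(t))\,dt .
\]
The sets $E_j$ belonging to one machine are disjoint and lie in $[r_a,\infty)$. Summing over $j$,
\[
\sum_{j=a}^b\Delta_j-3T(V_b-V_{a-1})\ \le\ \int_{r_a}^\infty U(\varphi(t))\,dt\ =\ \int_{r_a}^\infty U(t)\,dt-\frac{P_b}{2}.
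\]
By (A), the last integral is at most $P_{a-1}$ plus the sum of $\Delta_j$ over the admitted jobs among $a,\dots,b$. Cancelling these terms proves the lemma.
\end{proof}

\paragraph{Flow-times.}
We claim that a guess $T\ge\OPT$ is never doubled. Let $a$ be the first job for which this guess is tried. Either $a=1$, or job $a-1$ passed test~\eqref{eq:test} with a guess of at most $T/2$. In both cases
\[
MR_{a-1}+\frac{P_{a-1}}{T}\le 3V_{a-1}.
\]
Suppose jobs $a,\dots,b$ are decided with the guess $T$, the last one tentatively. The refused ones have $\Delta_j>MTv_j$, so Lemma~\ref{lem:key} gives
\[
M(R_b-R_{a-1})+\frac{P_b}{2T}\le\frac{P_{a-1}}{T}+3(V_b-V_{a-1}).
\]
Adding the two inequalities gives~\eqref{eq:test} for job $b$, which proves the claim.

Hence step 2 terminates, and $T<2\,\OPT$ throughout. By the timeout rule, every job that is not rejected completes with
\[
w_jF_j\le 2K\cdot\OPT=\frac{24}{\eps^2}\,\OPT .
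\]

\paragraph{Rejections.}
Up to any moment, the algorithm behaves as it would if no further jobs arrived. So it suffices to show that on every input it rejects value at most $\eps V_n$ in total.

By~\eqref{eq:test}, the refused value is at most $3V_n/M=\eps V_n/2$.

For the dropped jobs, let $T(t)$ be the guess at time $t$, which is nondecreasing. A job $j$ dropped at time $\tau$ contributes $u_j$ to $U$ throughout $[r_j,\tau)$. It therefore contributes at least $u_j(\tau-r_j)/T(\tau)\ge Kv_j$ to $\int U(t)/T(t)\,dt$. On the other hand, by (A) and the admission rule, admitting a job $j$ raises this integral by at most $Mv_j$. Thus
\[
K\sum_{j\text{ dropped}}v_j\ \le\ \int_{r_1}^\infty\frac{U(t)}{T(t)}\,dt\ \le\ MV_n .
\]
So the dropped value is at most $MV_n/K=\eps V_n/2$. This proves Theorem~\ref{thm:main}.\qed

\section{Load balancing}\label{sec:load}

In this problem jobs are assigned but never processed. The \emph{load} of a machine is the total size of the jobs dispatched to it and not yet rejected. In this section, $\OPT$ is the least maximum load of an assignment of all jobs that have arrived so far. The setting of~\cite{CDGK} is restricted assignment with $v_j=1$.

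\begin{theorem}\label{thm:load}
Let $L=\log_{3/2}(2/\eps)$. For unrelated machines and arbitrary values, there is a deterministic immediate-dispatch algorithm with budget $\eps$ that keeps every load at most $4(L+1)\,\OPT$.
\end{theorem}

This matches the $\Omega(\log(1/\eps))$ lower bound of~\cite{CDGK}. The proof applies Markov's inequality to an exponential potential in the style of Aspnes et al.~\cite{AAFPW}, with one term per job.

\begin{proof}
The algorithm works in phases, each with a guess $T$. The first guess is $\min_ip_{i1}\le\OPT$. A phase ignores all jobs of earlier phases. The \emph{depth} $d_k$ of a job $k$ is the total size of the jobs of its phase, rejected or not, that were dispatched to its machine after it. Let $V$ be the total value of the jobs of the phase, and let
\[
\Phi_i=\sum_{k\text{ on }i}v_k\,(3/2)^{d_k/T},\qquad \Phi=\sum_i\Phi_i,
\]
where the sums include rejected jobs.

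Dispatch job $j$ to a machine that minimizes $p_{ij}\Phi_i$ among those with $p_{ij}\le T$, and reject every job of the phase whose depth has reached $LT$. If there is no such machine, or if the dispatch would result in $\Phi>2V$, then instead double $T$ and start a new phase with $j$.

A phase with $T\ge\OPT$ never ends. Indeed, the machine $i^*$ that receives $j$ in an optimal assignment has $p_{i^*j}\le T$. Since $(3/2)^x\le1+x/2$ on $[0,1]$, dispatching $j$ to the chosen machine $i$ raises $\Phi$ by at most
\[
v_j+\frac{p_{ij}\Phi_i}{2T}\ \le\ v_j+\frac{p_{i^*j}\Phi_{i^*}}{2T}.
\]
Each $\Phi_i$ only grows, and each optimal load is at most $T$. Summing over the phase gives $\Phi\le V+\Phi/2$, that is, $\Phi\le2V$. Consequently all guesses are below $2\,\OPT$, and their sum is below $4\,\OPT$.

In every phase, a rejected job $k$ contributes at least $2v_k/\eps$ to $\Phi\le2V$. So the rejected value is at most $\eps V$ at all times. On each machine, the earliest unrejected job of the phase has size at most $T$ and depth less than $LT$. So the phase adds at most $(L+1)T$ to the load. Summing over the phases finishes the proof.
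\end{proof}

\section{The order $1/\eps^2$ is optimal}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every deterministic immediate-dispatch algorithm with budget $\eps$ has competitive ratio $\Omega(1/\eps^2)$ for maximum weighted flow-time as $\eps\to0$. This holds even for restricted assignment with $v_j=w_j$.
\end{theorem}

As in the lower bounds of~\cite{CDGK}, we build up queues using jobs that can run on two machines, and simultaneous jobs are presented one by one. We then block the queues with urgent jobs.

\begin{proof}
Suppose the algorithm is $c$-competitive, where $c$ is a positive integer. Let $\ell=\lfloor1/(768\eps)\rfloor\ge1$ and use $m=32\ell$ machines. Regard a job rejected on arrival as first dispatched to some machine that can run it. A \emph{batch} consists of $c^2$ jobs of weight $1$ and size $1/c^2$, so it has total size $1$.

\emph{Building queues.} We play rounds at times $0,1,2,\dots$. Let $y_i$ be the total size dispatched to machine $i$ minus the number of rounds played. We continue as long as $\sum_i|y_i|<m\ell$. In that case at least $16\ell$ machines have $y_i\in(-2\ell,2\ell)$. Cut this range into $8\ell$ intervals of length $1/2$, and pair up machines within each interval. At most $8\ell$ of them are left over, so there are at least $4\ell$ pairs.

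For each pair, release a batch that can run on just these two machines. Once it is dispatched, release a second batch that can run only on the member of the pair that has now received the larger total size (break ties arbitrarily). Every unpaired machine gets a batch that only it can run. Offline, each machine can take exactly one batch per round, so all weighted flow-times are at most $1$.

A round leaves $y_i$ unchanged on unpaired machines. For a pair $\{a,b\}$, it preserves $y_a+y_b$ and changes each of $y_a,y_b$ by at most $1$. Hence $\sum_iy_i=0$ and $|y_i|\le3\ell$ after every round. The round also takes $|y_a-y_b|$ from at most $1/2$ to at least $1$, so $y_a^2+y_b^2$ grows by at least $3/8$. Thus $\sum_iy_i^2$ grows by at least $3\ell/2$ per round, and it never exceeds $9m\ell^2=288\ell^3$. The process therefore stops after $N\le192\ell^2$ rounds, and then
\[
\sum_i\max(y_i,0)=\frac12\sum_i|y_i|\ge \frac{m\ell}{2} .
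\]

\emph{Blocking them.} At each time $N+h/c$, for $h=0,\dots,c^2-1$, give every machine a job of weight $c$ and size $1/c$ that only it can run. We still have $\OPT\le1$. So the algorithm must complete these jobs within time $1$ of their release, and the batch jobs within time $c$, unless it rejects them. In particular, every unrejected job completes by time $N+c+1$.

Machine $i$ has received total size $N+y_i+c$, so its rejected jobs have total size at least $\max(y_i,0)-1$. Altogether, size at least $m(\ell/2-1)$ is rejected out of $m(N+c)$. Every job's weight is $c^2$ times its size, so the budget gives
\[
\ell/2-1\ \le\ \eps(192\ell^2+c)\ \le\ \ell/4+\eps c .
\]
Hence $c\ge(\ell/4-1)/\eps=\Omega(1/\eps^2)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGK}
S.~Anand, N.~Garg and A.~Kumar.
Resource augmentation for weighted flow-time explained by dual fitting.
\emph{SODA 2012}, 1228--1241.

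\bibitem{AAFPW}
J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin and O.~Waarts.
On-line routing of virtual circuits with applications to load balancing and machine scheduling.
\emph{J.~ACM} 44(3):486--504, 1997.

\bibitem{CGKM}
J.~S.~Chadha, N.~Garg, A.~Kumar and V.~N.~Muralidhara.
A competitive algorithm for minimizing weighted flow time on unrelated machines with speed augmentation.
\emph{STOC 2009}.

\bibitem{CDGK}
A.~Roy Choudhury, S.~Das, N.~Garg and A.~Kumar.
Rejecting jobs to minimize load and maximum flow-time.
\emph{J.~Comput.\ Syst.\ Sci.} 91:42--68, 2018. Also \emph{SODA 2015} and arXiv:1410.1839.

\bibitem{CDK}
A.~Roy Choudhury, S.~Das and A.~Kumar.
Minimizing weighted $\ell_p$-norm of flow-time in the rejection model.
\emph{FSTTCS 2015}, LIPIcs 45, 25--37.

\bibitem{GKL}
A.~Gupta, A.~Kumar and J.~Li.
Non-preemptive flow-time minimization via rejections.
arXiv:1805.09602, 2018.

\bibitem{LMTST}
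G.~Lucarelli, B.~Moseley, Nguyen Kim Thang, A.~Srivastav and D.~Trystram.
Online non-preemptive scheduling to minimize weighted flow-time on unrelated machines.
arXiv:1804.08317, 2018.

\end{thebibliography}

\end{document}
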